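\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsfonts,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Cinf}{\mathbb{C}_{\infty}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\M}{\mathcal{M}}

\begin{document}

\title{Invariant measures and frequent hypercyclicity of the Taylor shift on Bergman spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
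Frequent hypercyclicity of the Taylor shift on $A^p(\om)$, $1<p<\infty$, is characterized for open sets $\om$ containing the unit disc and for smoothly bounded domains. In the smooth case the criterion is the Beurling--Carleson condition. The proofs treat all invariant probability measures, without any moment assumption. For $p\ge 2$ and $\om$ of full measure, hypercyclicity is characterized by a capacity, and a question of M\"uller and Thelen is answered.
\end{abstract}

\section{Introduction}

Let $\om$ be a proper open subset of the Riemann sphere $\Cinf$ with $0\in\om$. We assume throughout that $\om$ is bounded in $\C$ or contains $\infty$, that $1<p<\infty$, and that $q$ is the conjugate exponent. The Bergman space $A^p(\om)$ consists of the holomorphic functions on $\om$ that are $p$-integrable for the spherical measure $m_2$ and vanish at $\infty$ if $\infty\in\om$. The Taylor shift is the operator
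\[
(Tf)(z):=\frac{f(z)-f(0)}{z}
\]
on $A^p(\om)$. With $\D$ the unit disc and $\T$ the unit circle, we put
\[
K:=\om^*:=1/(\Cinf\setminus\om),\qquad E:=K\cap\T .
\]
The compact set $K$ contains the spectrum of $T$. An eigenfunction for the eigenvalue $\alpha$ is a multiple of $\gamma(\alpha)(z):=1/(1-\alpha z)$. If $p<2$, every $\alpha\in K$ is an eigenvalue and $\gamma:K\to A^p(\om)$ is continuous. If $p\ge2$, boundary points of $K$ need not be eigenvalues.

An operator is \emph{hypercyclic} if some orbit is dense. It is \emph{frequently} (\emph{upper frequently}) \emph{hypercyclic} if some orbit visits each nonempty open set along a set of times of positive lower (upper) density, see \cite{BG}. It is \emph{topologically mixing} if, for nonempty open sets $U$ and $V$, the set $T^n(U)$ meets $V$ for all large $n$.

The topological dynamics of $T$ on the space of all holomorphic functions on $\om$ was determined in \cite{BMM}, and first results for Bergman spaces appeared in \cite{BeM}. M\"uller and Thelen \cite{MT} used a theorem of Bayart and Matheron \cite{BM} to decide, for $p<2$, when $T$ is mixing for a \emph{Gaussian} measure. For $p\ge2$ they proved topological mixing under conditions that require $K$ to have interior points, and they asked what happens when $K$ is an arc of $\T$. Topologically mixing Taylor shifts with spanning eigenvectors and only countably many unimodular eigenvalues were constructed in \cite{BFM}.

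The Gaussian theory does not tell when $T$ is frequently hypercyclic, and for general operators eigenvectors do not tell either. A hypercyclic operator with spanning unimodular eigenvectors need not be upper frequently hypercyclic \cite{Menet}, and a frequently hypercyclic one need not be ergodic \cite{GMM}. In the other direction, Steenbeck has found a Hilbert space operator without eigenvalues that preserves a nontrivial probability measure; see \cite{Zhao} for an account and for frequently hypercyclic examples.

In Section 2 we show that none of this occurs for the Taylor shift if $\D\subset\om$. In that case $T$ is frequently hypercyclic if and only if it is ergodic, and this holds if and only if $p<2$, $K$ is perfect and $\gamma(E)$ spans a dense subspace. For smoothly bounded domains we obtain an explicit geometric criterion. The main step is that, for any invariant measure, almost every function continues holomorphically, with controlled growth, beyond all of its singularities off $\T$. This needs only a weak thickness condition on $\om$. In Section 3 we characterize hypercyclicity for $p\ge2$ and $m_2(K)=0$, and we answer the question from \cite{MT} affirmatively.

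We do not reach a classification for all open sets. In particular, we do not know whether the thickness condition in Theorem \ref{thick} can be dropped, nor whether every frequently hypercyclic Taylor shift on a space $A^2(\om)$ has a unimodular eigenvalue. For $p>2$ the latter statement is false (Example \ref{noeig}).

\section{Metric dynamics of $T$}

Invariant measures are always Borel probability measures. We call $T$ \emph{ergodic} (\emph{weakly mixing}) if it has this property with respect to some invariant measure of full support. By Birkhoff's theorem, an ergodic operator is frequently hypercyclic. We use two known results.
\begin{itemize}
\item[(GM)] An upper frequently hypercyclic operator on a reflexive Banach space has an invariant measure of full support (\cite{GM}, see also \cite[Section 1.2]{GMM}).
\item[(BM)] If, for each countable set $D$, the eigenvectors with eigenvalues in $\T\setminus D$ span a dense subspace, then the operator is weakly mixing for a Gaussian measure of full support (\cite[Theorem 1.1]{BM}).
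\end{itemize}
We say that $\om$ is \emph{thick along $\T$} if there are $c>0$ and $\kappa\in\N$ with
\begin{equation}\label{eq:thick}
m_2(\{z\in\om:|z-\alpha|<r\})\ge c\,r^\kappa\qquad(\alpha\in\T,\ 0<r<1).
\end{equation}
This holds if $\D\subset\om$ or if $m_2(K)=0$. It also allows cusps of any fixed finite order.

\begin{thm}\label{thick}
Let $1<p<2$ and let $\om$ be thick along $\T$.
\begin{enumerate}
\item $T$ has an invariant measure of full support if and only if $\gamma(E)$ has dense span.
\item $T$ is upper frequently hypercyclic if and only if $K$ is perfect and $\gamma(E)$ has dense span.
\item $T$ is weakly mixing if and only if it is weakly mixing for a Gaussian measure of full support.
\end{enumerate}
\end{thm}

\begin{thm}\label{main}
Let $1<p<\infty$, $\D\subset\om$ and $A^p(\om)\ne\{0\}$. The following are equivalent.
\begin{enumerate}
\item $T$ is ergodic.
\item $T$ is frequently hypercyclic.
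\item $T$ is upper frequently hypercyclic.
\item $p<2$, $K$ is perfect and $\gamma(E)$ has dense span.
\end{enumerate}
\end{thm}

A closed set $B\subset\T$ is a \emph{Beurling--Carleson set} if it is empty or satisfies $\int_\T\log\dist(\zeta,B)\,|d\zeta|>-\infty$.

\begin{corollary}\label{smooth}
Let $1<p<\infty$ and $K=\overline{G_1}\cup\dots\cup\overline{G_n}$, where the $G_i$ are Jordan domains with $C^2$ boundaries and disjoint closures. Then each of the statements 1, 2 and 3 in Theorem \ref{main} is equivalent to the following condition. For every $i$, either $G_i$ meets $\T$, or $p<2$ and $\partial G_i\cap\T$ is not a Beurling--Carleson set.
\end{corollary}

\begin{example}
Every closed set $E\subset\T$ arises from a smooth Jordan domain $\om\supset\D$. Take a smooth $\varphi:\T\to[0,1/2]$ with zero set $E$ and put $K=\{r\zeta:\zeta\in\T,\ 0\le r\le1-\varphi(\zeta)\}$. Let $p<2$. If $E$ is the middle-third Cantor set, then $T$ has uncountably many unimodular eigenvalues but is not frequently hypercyclic. If
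\[
E=\{1\}\cup\{\exp(i/\log^t n):n\ge2\}\qquad(t>0),
\]
then $T$ is frequently hypercyclic exactly for $t\le1$. For these $t$ it is ergodic, but by Theorem \ref{thick} and \cite[Theorem 2.1]{MT} it is not weakly mixing for any measure of full support.
\end{example}

We turn to the proofs, and first move the singularities to $K$. Let $\lambda_2$ be planar Lebesgue measure and fix $R\ge2$ with $K\subset R\D$. The substitution $F(w)=f(1/w)/w$ is an isomorphism of $A^p(\om)$ onto the space $X=X(K)$ of holomorphic functions $F$ on $\Cinf\setminus K$ with $F(\infty)=0$ and
\[
\|F\|^p:=\int_{R\D\setminus K}|F|^p\,d\lambda_2<\infty .
\]
We work in $X$ from now on. There
\[
(TF)(w)=wF(w)-a(F),\qquad a(F):=\lim_{w\to\infty}wF(w),\qquad \gamma(\alpha)(w)=\frac1{w-\alpha}.
\]

The dual of $X$ is described by Sobolev functions, as is usual in mean approximation (cf.\ \cite{Hed}). A set is \emph{polar} if its $(1,q)$-capacity is zero, and ``q.e.'' means outside a polar set. Functions in $W^{1,q}(\C)$ are taken to be quasicontinuous. If $p<2$, only the empty set is polar, and these functions are H\"older continuous with exponent $\beta:=1-2/q$. Let $\M$ be the set of finite positive measures $\sigma$ on $K$ for which $w\mapsto\int|w-\alpha|^{-1}d\sigma(\alpha)$ is locally $p$-integrable. We need the following facts from \cite[Chapters 2 and 6, Theorem 9.1.3]{AH}.
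\begin{itemize}
\item A Borel subset of $K$ is polar if and only if it is a null set for every $\sigma\in\M$.
\item For $\sigma\in\M$, the functional $h\mapsto\int h\,d\sigma$ is continuous on $W^{1,q}(\C)$.
\item A function in $W^{1,q}(\C)$ vanishes q.e.\ on $K$ if and only if it lies in the closure of $C_c^\infty(\C\setminus K)$ (Havin--Bagby).
\end{itemize}
Let $Y$ be the space of compactly supported $h\in W^{1,q}(\C)$ with $\dbar h=0$ almost everywhere on $K$. Each $h\in Y$ defines a functional $\ell_h\in X'$ by
\[
\ell_h(F):=-\frac1\pi\int_{\C\setminus K}F\,\dbar h\,d\lambda_2 .
\]

\begin{lemma}\label{dual}
\begin{enumerate}
\item Every $\ell\in X'$ equals $\ell_h$ for some $h\in Y$ supported in $2R\D$ with $\|h\|_{W^{1,q}}\le C\|\ell\|$.
\item $\ell_h\circ T=\ell_{wh}$.
\item $\ell_h=0$ if and only if $h=0$ q.e.\ on $K$.
\item $\ell_h(\gamma(\alpha))=h(\alpha)$ for $\alpha\in K^\circ$, and for all $\alpha\in K$ if $p<2$.
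\end{enumerate}
\end{lemma}

\begin{proof}
1. By the Hahn--Banach theorem, $\ell(F)=-\pi^{-1}\int Fg\,d\lambda_2$ for some $g\in L^q$ that vanishes outside $R\D\setminus K$ and has $\|g\|_q=\pi\|\ell\|$. Let $u$ be the convolution of $g$ with $1/(\pi w)$. Then $\dbar u=g$, and the Calder\'on--Zygmund theorem gives $\|u\|_{W^{1,q}(2R\D)}\le C\|g\|_q$. Put $h=\chi u$, where $\chi\in C_c^\infty(2R\D)$ equals $1$ near $R\overline\D$. For $|w|>R$ the product $Fu$ is holomorphic and $O(|w|^{-2})$. Hence $\int Fu\,\dbar\chi\,d\lambda_2=0$, and so $\ell_h=\ell$.

2. This follows from $\int_{\C\setminus K}\dbar h\,d\lambda_2=\int_\C\dbar h\,d\lambda_2=0$.

3. The ``if'' part follows from the Havin--Bagby theorem. Now let $\sigma\in\M$, let $\phi$ be a bounded Borel function, and put $F(w)=\int(w-\alpha)^{-1}\phi(\alpha)\,d\sigma(\alpha)$. For test functions $h$ the Cauchy--Pompeiu formula gives
\[
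\int h\phi\,d\sigma=-\frac1\pi\int_\C F\,\dbar h\,d\lambda_2 .
\]
By continuity this extends to $h\in Y$, where the right-hand side is $\ell_h(F)$. Thus $\ell_h=0$ implies that $h=0$ $\sigma$-almost everywhere for every $\sigma\in\M$.

4. This is the Cauchy--Pompeiu formula.
\end{proof}

So, for $p<2$ and $B\subset K$, the set $\gamma(B)$ has dense span if and only if every $h\in Y$ that vanishes on $B$ vanishes on $K$. We also recover the fact from \cite{MT} that, for $p<2$, hypercyclicity forces $K$ to be perfect. Indeed, a cut-off function at an isolated point of $K$ gives an eigenvector of the adjoint of $T$.

Let $\mu$ be an invariant measure. Its \emph{natural extension} $\hat\mu$ is the shift-invariant measure on the two-sided orbits $(F_n)_{n\in\Z}$, $F_{n+1}=TF_n$, under which $F_0$ has distribution $\mu$. We write $a_n:=a(F_n)$. The idea of continuing a power series by means of a two-sided coefficient sequence is familiar from \cite{BS}.

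\begin{proposition}\label{cont}
Let $\om$ satisfy \eqref{eq:thick} and let $\mu$ be invariant. For $\hat\mu$-almost every orbit the series
\[
\widetilde F(w):=\sum_{n\ge0}a_nw^{-n-1}\quad(|w|>1),\qquad
\widetilde F(w):=-\sum_{n<0}a_nw^{-n-1}\quad(|w|<1)
\]
converge and agree with $F_0$ off $K$. Let $S\subset E$ be the set of points of $\T$ at which $\widetilde F$ does not extend holomorphically. If $S$ is empty, then $F_0=0$. Otherwise, on bounded sets,
\begin{equation}\label{growth}
|\widetilde F(w)|\le C\dist(w,S)^{-s},\qquad s:=4\kappa+4,
\end{equation}
where $C$ may depend on the orbit.
\end{proposition}

\begin{proof}
By Birkhoff's theorem, for almost every orbit there is a $\rho$ such that $G:=\{n:\|F_n\|\le\rho\}$ has positive density in both half-lines. For large $N$ we can therefore choose $j\in G\cap[-2N,-N]$ and $k\in G\cap[N,2N]$. For all integers $j<k$ we have
\begin{equation}\label{block}
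w^{k-j}F_j(w)-F_k(w)=\sum_{n=j}^{k-1}a_nw^{k-1-n}=:P(w)\qquad(w\in\C\setminus K).
\end{equation}
Put $d=4N$ and $M=\max_\T|P|=|P(\alpha)|$ with $\alpha\in\T$. Bernstein's inequality gives $|P'|\le edM$ for $|w|\le1+1/d$. Hence $|P|\ge M/2$ on the disc of radius $1/(2ed)$ about $\alpha$, and on this disc $|w|^{k-j}\le e$. By \eqref{eq:thick}, the part of the disc outside $K$ has area at least $c'd^{-\kappa}$. So \eqref{block} yields
\[
\tfrac12M(c'd^{-\kappa})^{1/p}\le(e+1)\rho .
\]
The coefficients of $P$ are bounded by $M$, and thus $|a_n|\le C(1+|n|)^\kappa$ for all $n\in\Z$. Both series therefore converge, and $|\widetilde F(w)|\le C|1-|w||^{-\kappa-1}$ on bounded sets.

Now use \eqref{block} with $j=0$ and $k\to\infty$ in $G$, and then with $k=0$ and $j\to-\infty$ in $G$. Since point evaluations off $K$ are continuous, we get $\widetilde F=F_0$ on $\C\setminus(K\cup\T)$. In particular $S\subset E$. If $S$ is empty, Liouville's theorem gives $\widetilde F=0$. Otherwise note that $|\widetilde F|^{1/(2\kappa+2)}$ is locally integrable in $\C$ and subharmonic off $S$. The sub-mean value inequality on the disc of radius $\dist(w,S)$ about $w$ gives \eqref{growth}.
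\end{proof}

\begin{lemma}\label{annih}
Let $p<2$ and let $k\in\N$ satisfy $k\beta>s+1$. For every orbit as in Proposition \ref{cont} and every $h\in Y$ vanishing on $S$, we have $h^k\in Y$ and $\ell_{h^k}(F_0)=0$.
\end{lemma}

\begin{proof}
As $h$ is bounded, $h^k\in Y$. We may assume that $S\neq\emptyset$. Choose $\eta:\C\to[0,1]$ with $|\nabla\eta|\le1/\delta$ that vanishes where $\dist(\cdot,S)\le\delta$ and equals $1$ where $\dist(\cdot,S)\ge2\delta$. Then $\eta h^k$ has compact support in $\C\setminus S$, where $\widetilde F$ is holomorphic. Since $\dbar(h^k)=0$ almost everywhere on $K$,
\[
\int_{\C\setminus K}\eta F_0\,\dbar(h^k)\,d\lambda_2=\int_\C\eta\widetilde F\,\dbar(h^k)\,d\lambda_2=-\int_\C\widetilde Fh^k\,\dbar\eta\,d\lambda_2=O(\delta^{k\beta-s-1}).
\]
Let $\delta\to0$ and use dominated convergence on the left.
\end{proof}

The next lemma shows that unimodular eigenvectors can be switched on in linear time.

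\begin{lemma}\label{switch}
Let $p<2$, let $K$ be perfect and let $\gamma(E)$ have dense span. Then $T$ is upper frequently hypercyclic.
\end{lemma}

\begin{proof}
Let $E'$ be the perfect kernel of $E$. Together with the isolated points of $E$ it forms a dense subset of $E$. So the corresponding vectors $\gamma(\alpha)$ span a dense subspace $L$. We claim that for $u\in L$, $\eps>0$ and all large $N$ there is an $x\in X$ with
\begin{equation}\label{eq:switch}
\|x\|<\eps,\qquad\frac1N\sum_{n=N}^{2N-1}\|T^nx-T^nu\|<\eps .
\end{equation}
By linearity it suffices to treat $u=\gamma(\alpha)$.

Suppose that $\alpha\in E'$. Choose a probability measure $\sigma$ on $E'$ without atoms such that $\|\gamma(\zeta)-u\|\le\eps/2$ on its support. Put $x=u-\int\gamma\,d\sigma$. Then $\|x\|\le\eps/2$ and
\[
\|T^nx-T^nu\|\le\eps/2+\|u\|\,\Big|\int\zeta^n\,d\sigma(\zeta)\Big| .
\]
Wiener's lemma gives \eqref{eq:switch}.

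Suppose that $\alpha$ is isolated in $E$. Then $\{\alpha\}$ is not a component of $K$. Otherwise there would be a relatively clopen set $K_1\subset K$ with $K_1\cap E=\{\alpha\}$. A function $h\in Y$ equal to $w-\alpha$ near $K_1$ and to $0$ near $K\setminus K_1$ vanishes on $E$, hence on $K$. This gives $K_1=\{\alpha\}$, although $K$ is perfect.

Fix $J\in\N$ and put $Q(t)=1-(1-t/2)^J$. Then $Q(0)=0$ and $|Q-1|\le2^{-J}$ on $[1,2]$. Fix $\delta>0$. As $\alpha$ lies on a nontrivial continuum in $K$, for large $N$ there are $\theta_0,\dots,\theta_J\in\C$ with $|\theta_j|=j\delta$ and $\zeta_j:=\alpha e^{\theta_j/N}\in K$. The divided difference of $\theta\mapsto e^{\theta t}$ at $\theta_0,\dots,\theta_i$ equals $t^i/i!+O(\delta)$, uniformly for $t\in[0,2]$. It is a linear combination of the $e^{\theta_jt}$ with coefficients of modulus at most $\delta^{-i}$. Hence, if $\delta$ is small enough in terms of $J$, there are numbers $c_j$, bounded independently of $N$, with
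\[
\Big|\sum_{j=0}^Jc_je^{\theta_jt}-Q(t)\Big|\le2^{-J}\qquad(0\le t\le2).
\]
Put $x=\sum_jc_j\gamma(\zeta_j)$. The continuity of $\gamma$ gives
\[
\|T^nx-Q(n/N)T^nu\|\le2^{-J}\|u\|+o(1)\qquad(N\to\infty),
\]
uniformly for $0\le n\le2N$. For $J$ large this proves \eqref{eq:switch}.

We finish with a Baire argument of the kind used in \cite{BR,BGE}. Let $v\in L$ and $\eps>0$. The orbit of $v$ is almost periodic. So there is a $d>0$ such that, for large $N$, the inequality $\|T^nv-v\|<\eps$ holds for at least $2dN$ values $n\in[N,2N)$. Given $u\in L$, apply the claim to $v-u$ with a tolerance smaller than $d\eps$. We get vectors $y=u+x$, as close to $u$ as we like, and arbitrarily large $N$ with
\[
\#\{n<2N:\|T^ny-v\|<2\eps\}\ge dN .
\]
For each $N_0$, the vectors $y$ that satisfy this for some $N\ge N_0$ thus form a dense open set. Intersect these sets over all $N_0$, all $\eps=1/i$ and all $v$ in a countable dense subset of $L$. Every vector in the intersection is upper frequently hypercyclic.
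\end{proof}

\begin{proof}[Proof of Theorem \ref{thick}]
1. Let $\mu$ be invariant with full support and let $h\in Y$ vanish on $E$. By Lemma \ref{annih}, $\ell_{h^k}$ vanishes $\mu$-almost everywhere and hence identically. So $h^k$, and with it $h$, vanishes on $K$. Thus $\gamma(E)$ has dense span.

Conversely, let $(\alpha_j)$ be dense in $E$ and let $\xi_j$ be independent standard complex Gaussian variables. The distribution of $\sum_j2^{-j}\xi_j\gamma(\alpha_j)$ is invariant, and its support is the closed span of $\gamma(E)$.

2. Necessity follows from (GM), part 1 and the remark after Lemma \ref{dual}. Sufficiency is Lemma \ref{switch}.

3. Let $\mu$ be weakly mixing with full support. Then $\hat\mu$ is weakly mixing, and $K$ is perfect because $T$ is hypercyclic. Shifting the orbit replaces $\widetilde F$ by $w\widetilde F-a_0$ and so leaves $S$ unchanged. We apply ergodicity to the countably many events that $S$ misses a given open arc with rational endpoints. It follows that $S$ is almost surely equal to a fixed closed set.

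Let $\alpha$ be an isolated point of this set. By \eqref{growth}, $\widetilde F$ has a pole at $\alpha$. The shift multiplies the leading coefficient of the pole by $\alpha$. So $\alpha$ is an eigenvalue of the weakly mixing system, and therefore $\alpha=1$. Consequently $S\subset E'\cup\{1\}$, where $E'$ is the perfect kernel of $E$.

Now let $D$ be countable and let $h\in Y$ vanish on $E\setminus D$. By continuity $h$ vanishes on $E'$, so $(w-1)h$ vanishes on $S$. As in part 1, $(w-1)h$ vanishes on $K$. Since $K$ is perfect, so does $h$. Thus $\gamma(E\setminus D)$ has dense span, and (BM) applies. The converse is trivial.
\end{proof}

For Theorem \ref{main} we have to produce ergodic measures from a set $E$ that may be countable. The next construction is a variant of the random sums of eigenvectors in \cite{Gr,GM}. We use characters of a compact group in place of independent variables, so that no arithmetic condition on $E$ is needed.

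\begin{proposition}\label{erg}
Let $p<2$. Suppose that $\sum_{\alpha\in E}|h(\alpha)|^2=\infty$ for every $h\in Y$ that does not vanish identically on $K$. Then $T$ is ergodic.
\end{proposition}

\begin{proof}
For finitely supported $c:E\to\C$ put $u_c=\sum_\alpha c_\alpha\gamma(\alpha)$. For each $\eps>0$ the set $\{u_c:\|c\|_2<\eps\}$ is convex and balanced. By hypothesis no nonzero functional is bounded on it, so it is dense. Since $X$ is separable, there is a countable set $E_0\subset E$ such that this remains true, for all $\eps$, if we admit only $c$ supported in $E_0$.

Let $\Gamma$ be the closed subgroup of $\T^{E_0}$ generated by $g^*=(\alpha)_{\alpha\in E_0}$. Write $e$ for its unit and $dg$ for its Haar measure. Multiplication by $g^*$ is ergodic on $\Gamma$. The coordinates $g\mapsto g_\alpha$ are distinct characters, hence orthonormal. The continuous maps
\[
\Phi_c:\Gamma\to X,\qquad\Phi_c(g)=\sum_\alpha c_\alpha g_\alpha\gamma(\alpha),
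\]
satisfy $\Phi_c(e)=u_c$ and $T\Phi_c(g)=\Phi_c(g^*g)$. The mean of $|w-\alpha|^{-2}$ over the circle $|w|=r$ is $|1-r^2|^{-1}$. Using Jensen's inequality twice and $p<2$, we obtain
\[
\int_\Gamma\|\Phi_c\|^p\,dg\le\int_{R\D}\Big(\sum_\alpha\frac{|c_\alpha|^2}{|w-\alpha|^2}\Big)^{p/2}d\lambda_2(w)\le2\pi\|c\|_2^p\int_0^R\frac{r\,dr}{|1-r^2|^{p/2}}=C\|c\|_2^p .
\]

Let $(v_j)$ be a sequence that takes every value in a countable dense subset of $X$ infinitely often. We choose $c_1,c_2,\dots$ recursively and write $\Psi_j=\Phi_{c_1}+\dots+\Phi_{c_j}$. We require that $\|\Psi_j(e)-v_j\|<1/j$. Then the open set $V_j=\{g:\|\Psi_j(g)-v_j\|<1/j\}$ has positive measure $\delta_j$. Since $\|c_j\|_2$ can be taken arbitrarily small, we may also require that
\[
\int_\Gamma\|\Phi_{c_j}\|\,dg<2^{-j}\min_{i<j}\frac{\delta_i}{i}\qquad(j\ge2).
\]
Then $\Psi_j$ converges in $L^1(\Gamma,X)$ to some $\Psi$, and $\int\|\Psi-\Psi_j\|\,dg\le\delta_j/(2j)$. Hence $\|\Psi-v_j\|<2/j$ on a subset of $V_j$ of measure at least $\delta_j/2$. So the distribution of $\Psi$ has full support. It is invariant and ergodic because $T\Psi(g)=\Psi(g^*g)$ almost everywhere.
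\end{proof}

In the case $\D\subset\om$, that is, $K\subset\overline\D$, square summable values can be turned into zeros.

\begin{lemma}\label{zeros}
Let $p<2$ and let $K\subset\overline\D$ be perfect. Suppose that $h\in Y$ does not vanish identically on $K$ and that $\sum_{\alpha\in E}|h(\alpha)|^2<\infty$. Then some $H\in Y$ vanishes on $E$ but not identically on $K$.
\end{lemma}

\begin{proof}
We may assume that $|h|\le1$. Let $\alpha_1,\alpha_2,\dots$ be the at most countably many points of $E$ at which $h\ne0$. Since $K$ is perfect, $h$ is nonzero at uncountably many points of $K$, and hence at some $w_0\in K\cap\D$. Fix an integer $n\ge\max\{2,1/\beta\}$ and put $r_j=|h(\alpha_j)|^n$. Then $\sum_jr_j<\infty$. Define
\[
b_j(w)=\frac{w-\alpha_j}{w-(1+r_j)\alpha_j}\quad(|w|\le1),\qquad b_j(w)=b_j(1/\overline w)\quad(|w|>1).
\]
For $|w|\le1$ we have $|w-(1+r_j)\alpha_j|^2\ge|w-\alpha_j|^2+r_j^2$. So $b_j$ is a Lipschitz function with $|b_j|\le1$, and on the support of $h$
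\[
|\nabla b_j(w)|\le\frac{Cr_j}{|w-\alpha_j|^2+r_j^2}.
\]
On the same set, H\"older continuity gives $|h(w)|\le r_j^{1/n}+C|w-\alpha_j|^{1/n}$, and therefore
\[
|h(w)|^{2n}\le C(|w-\alpha_j|^2+r_j^2).
\]
The constants do not depend on $j$. Hence the functions $H_J=h^{2n}b_1\cdots b_J$ satisfy
\[
|\nabla H_J|\le2n|\nabla h|+C\sum_jr_j
\]
and form a bounded sequence in $W^{1,q}(\C)$ with common compact support. They belong to $Y$, because the $b_j$ are holomorphic in $\D$ and $\lambda_2(K\setminus\D)=0$. A subsequence converges weakly, and since $q>2$ also uniformly, to some $H\in Y$. Clearly $H$ vanishes on $E$. Finally, $b_j(w_0)\ne0$ and $|1-b_j(w_0)|\le r_j/(1-|w_0|)$, so $H(w_0)\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We first show that for $p\ge2$ the only invariant measure $\mu$ is the point mass at $0$. Each $f\in A^p(\om)$ restricts to a function in $A^2(\D)$. So its Taylor coefficients $a_n=a(T^nF)$ satisfy $\sum_n|a_n|^2/(n+1)<\infty$, and the Ces\`aro means of $|a_n|^2$ tend to $0$. By invariance and dominated convergence, $\int\min\{1,|a(F)|^2\}\,d\mu(F)=0$. Thus, for almost every $F$, all $a_n$ vanish. Such an $F$ vanishes outside $\overline\D$, and $\|T^nF\|=\|w^nF\|\to0$. By invariance, $\mu$ is the point mass at $0$.

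The implications $1\Rightarrow2\Rightarrow3$ hold for every operator. If 3 holds, then (GM) and the previous paragraph give $p<2$, and Theorem \ref{thick} gives the rest of 4. If 4 holds, then by Lemma \ref{zeros} the hypothesis of Proposition \ref{erg} is satisfied, and 1 follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{smooth}]
Put $E_i=\partial G_i\cap\T$. Carleson \cite{Car} proved that a closed subset of $\T$ on which a nonzero H\"older continuous function of the disc algebra vanishes is a Beurling--Carleson set. He also proved that every Beurling--Carleson set is contained in the zero set of a nonzero holomorphic function in $C^1(\overline\D)$. The condition on a set $B$ is equivalent to $\int_0^1N_B(t)\,dt<\infty$, where $N_B(t)$ is the least number of discs of radius $t$ covering $B$. It is therefore invariant under bi-Lipschitz maps. By Kellogg's theorem, both statements carry over to functions on $\overline{G_i}$ and the set $E_i$.

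Separation of singularities (\cite[Proposition 2.4]{MT}) shows that $T$ is the direct sum of the Taylor shifts $T_i$ on $X(\overline{G_i})$. If $G_i$ lies outside $\overline\D$, the map $F\mapsto F(1/w)/w$ conjugates $T_i^{-1}$ to the Taylor shift on $X(1/\overline{G_i})$. Note that $T_i$ and $T_i^{-1}$ have the same invariant measures.

Let $T$ be upper frequently hypercyclic. By (GM), each $T_i$ has an invariant measure of full support. Suppose that $G_i$ does not meet $\T$. After inversion, if necessary, we have $G_i\subset\D$. The first paragraph of the preceding proof gives $p<2$, and by Theorem \ref{thick} the set $\gamma(E_i)$ has dense span in $X(\overline{G_i})$. A holomorphic function in $C^1(\overline{G_i})$ extends to a compactly supported Lipschitz function on $\C$. So no nonzero function of this kind vanishes on $E_i$, and $E_i$ is not a Beurling--Carleson set.

Conversely, assume that the condition holds. We show that $T$ is ergodic. Let $p<2$, and let $h\in Y$ be not identically zero on $\overline{G_i}$. If $G_i$ meets $\T$, then $h\ne0$ at uncountably many points of $E$. If not, then $\sum_{\alpha\in E_i}|h(\alpha)|^2=\infty$. Otherwise Lemma \ref{zeros}, applied to $\overline{G_i}$ or $1/\overline{G_i}$, would make $E_i$ a Beurling--Carleson set. So Proposition \ref{erg} applies.

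Let $p\ge2$. Then every $G_i$ meets $\T$. If $\ell_h$ annihilates $\gamma(\alpha)$ for all but countably many $\alpha\in K^\circ\cap\T$, then $h=0$ in $K^\circ$. Since $\partial K$ is smooth, $h$ lies in the closure of $C_c^\infty(\C\setminus K)$, and so $\ell_h=0$. Now (BM) applies.
\end{proof}

The hypothesis $\D\subset\om$ cannot be omitted in Theorem \ref{main}. The following example also shows that the converse of (BM), which holds for $p\le2$, fails on Bergman spaces for every $p>2$.

\begin{example}\label{noeig}
\emph{For $p>2$ there is an open set $\om\subset\D$ such that $T$ has no unimodular eigenvalue and is strongly mixing for a Gaussian measure of full support.}

We return to the variable $z$. Let $\om=\bigcup_{k\ge0}S_k$, where $S_0=\frac14\D$ and
\[
S_k=\{re^{it}:1-\delta_k<r<1-\delta_k+2^{-k}\delta_k^{p/2},\ \delta_k<t<2\pi\}\qquad(k\ge1).
\]
We require that $0<\delta_1<1/2$, $0<\delta_{k+1}<\delta_k/4$ and $\delta_k^{p/2-1}\le2^{-k}$. For $\alpha\in\T$ we then have
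\[
\int_{S_k}|\gamma(\alpha)|^p\,dm_2\ge c\,2^{-k}\delta_k^{1-p/2}\ge c\qquad(k\ge1).
\]
So $\alpha$ is not an eigenvalue.

The $\delta_k$ can be chosen so that the polynomials are dense in $A^p(\om)$. Indeed, the $S_k$ are Jordan domains with disjoint closures. By the theorems of Farrell--Markushevich and Runge, the polynomials are dense in $A^p(S_0\cup\dots\cup S_k)$. For each $j$ fix a dense sequence in $A^p(S_j)$ and extend its members by zero. At step $k$, choose polynomials that approximate the first $k$ members of the sequences with $j\le k$ within $1/k$ in $A^p(S_0\cup\dots\cup S_k)$. Then take $\delta_{k+1}$ so small that these polynomials have $L^p$-norm less than $1/k$ on the annulus $1-\delta_{k+1}<|z|<1$.

Let $\xi_n$ be independent standard complex Gaussian variables. Since
\[
\int_\om(1-|z|^2)^{-p/2}\,dm_2\le C\sum_{k\ge0}2^{-k}<\infty ,
\]
the series $\sum_n\xi_nz^n$ converges in $p$-th mean in $A^p(\om)$. Its distribution is Gaussian, and it has full support because the polynomials are dense. For this measure $T$ is a factor of the Bernoulli shift of $(\xi_n)$, and hence strongly mixing.
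\end{example}

\section{Topological dynamics of $T$}

If $p\ge2$ and $m_2(K)=0$, then $T$ has no eigenvalues. The role of the eigenvectors is taken over by the Cauchy transforms of the measures in $\M$. By Lemma \ref{dual}, $A^p(\om)\ne\{0\}$ if and only if $K$ is not polar. For $p=2$ the polar sets are the sets of logarithmic capacity zero.

\begin{thm}\label{top}
Let $2\le p<\infty$, and suppose that $m_2(K)=0$ and that $K$ is not polar.
\begin{enumerate}
\item $T$ is hypercyclic if and only if $K\setminus\T$ is polar. In this case there is a set $\Lambda\subset\N$ of density one such that, for all nonempty open sets $U$ and $V$, the set $T^n(U)$ meets $V$ for all large $n\in\Lambda$.
\item If $K\subset\T$ and the boundary of $K$ relative to $\T$ is polar, then $T$ is topologically mixing.
\item $T$ is not upper frequently hypercyclic.
\end{enumerate}
\end{thm}

\begin{remark}
Points are polar for $p\ge2$. So part 2 shows that $T$ is topologically mixing on $A^p(\Cinf\setminus B)$ for every nontrivial closed arc $B\subset\T$ and every $p\ge2$. This answers the question in \cite[Remark 3.2]{MT}. Topological mixing does not follow from hypercyclicity, as Example \ref{rigid} shows.
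\end{remark}

The proof rests on a lemma that is valid for all $\om$ and $p$.

\begin{lemma}\label{sep}
Let $U,V\subset X$ be nonempty open sets, and suppose that $T^{n_k}(U)\cap V=\emptyset$ for a sequence $n_k\to\infty$. Then there are $h,g\in Y$, not both vanishing q.e.\ on $K$, with the following properties.
\begin{enumerate}
\item $h=0$ q.e.\ on $K\setminus\overline\D$, and $g=0$ q.e.\ on $K\cap\D$.
\item If $\sigma\in\M$ is carried by $E$ and $\int\zeta^{n_k+j}\,d\sigma(\zeta)\to0$ for every $j\in\Z$, then $h=g=0$ $\sigma$-almost everywhere.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $U$ and $V$ are the balls of radius $\eps$ about $x$ and $y$. Separating the convex sets $T^{n_k}(U)$ and $V$, we find $\ell_k\in X'$ with
\[
\|\ell_k\|+\|\ell_k\circ T^{n_k}\|=1,\qquad\operatorname{Re}\big(\ell_k(y)-\ell_k(T^{n_k}x)\big)\ge\eps .
\]
By Lemma \ref{dual} we can write $\ell_k=\ell_{h_k}$ and $\ell_k\circ T^{n_k}=\ell_{g_k}$, where $h_k,g_k\in Y$ are supported in $2R\D$ and bounded in $W^{1,q}(\C)$. The same lemma gives
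\begin{equation}\label{rel}
g_k=w^{n_k}h_k\qquad\text{q.e.\ on }K.
\end{equation}
After passing to a subsequence, $h_k\to h$ and $g_k\to g$ weakly, with $h,g\in Y$. Then $\operatorname{Re}(\ell_h(y)-\ell_g(x))\ge\eps$. So $h$ and $g$ do not both vanish q.e.\ on $K$.

The functions $|h_k-h|$ are bounded in $W^{1,q}(\C)$ and tend to $0$ in $L^q$ by Rellich's theorem. Hence they tend to $0$ weakly in $W^{1,q}(\C)$. Consequently $h_k\to h$ in $L^1(\sigma)$ for every $\sigma\in\M$, and likewise $g_k\to g$. Along a further subsequence, which may depend on $\sigma$, both sequences converge $\sigma$-almost everywhere. Now \eqref{rel} gives 1.

Let $\sigma$ be as in 2. By \eqref{rel}, $w^{n_k}h\to g$ in $L^1(\sigma)$, and in particular $|h|=|g|$ $\sigma$-almost everywhere. Trigonometric polynomials are dense in $L^1(\sigma)$, so $\int\phi\,w^{n_k}\,d\sigma\to0$ for all $\phi\in L^1(\sigma)$. Taking $\phi=h\psi$ with $\psi$ bounded, we see that $g=0$ $\sigma$-almost everywhere.
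\end{proof}

\begin{proposition}\label{crit}
Let $p\ge2$. Suppose that every $h\in Y$ that vanishes q.e.\ on $K\setminus\D$, or q.e.\ on $K\cap\overline\D$, vanishes q.e.\ on $K$. Then there is a set $\Lambda$ as in Theorem \ref{top}.1.
\end{proposition}

\begin{proof}
The measures in $\M$ carried by $E$ form a subset of the separable dual of $W^{1,q}(\C)$. Let $(\sigma_i)$ be a dense sequence in this subset. The $\sigma_i$ have no atoms, since $1/|w|$ is not locally $p$-integrable. By Wiener's lemma and a diagonal argument, there is a set $\Lambda$ of density one such that, for all $i$ and $j$,
\[
\int\zeta^{n+j}\,d\sigma_i(\zeta)\to0\qquad(n\to\infty,\ n\in\Lambda).
\]
Suppose that $T^n(U)\cap V=\emptyset$ for infinitely many $n\in\Lambda$, and let $h$ and $g$ be as in Lemma \ref{sep}. Then $\int(|h|+|g|)\,d\sigma=0$ for $\sigma=\sigma_i$, and by density for all $\sigma\in\M$ carried by $E$. Thus $h=g=0$ q.e.\ on $E$. So $h$ vanishes q.e.\ on $K\setminus\D$ and $g$ vanishes q.e.\ on $K\cap\overline\D$. By hypothesis both vanish q.e.\ on $K$, which is a contradiction.
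\end{proof}

\begin{proof}[Proof of Theorem \ref{top}]
1. If $K\setminus\T$ is polar, Proposition \ref{crit} applies, and $T$ is hypercyclic by Birkhoff's transitivity theorem.

Suppose that $K\setminus\T$ is not polar. Then there is a test function $h$, supported either in $\D$ or in $\C\setminus\overline\D$, that equals $1$ on a nonpolar subset of $K$. Since $K$ is a null set, $h\in Y$, and $\ell_h\ne0$. In the first case $w^nh\to0$ in $W^{1,q}(\C)$. So $\ell_h(T^nF)\to0$ for every $F$, and no orbit is dense. In the second case $w^{-n}h\to0$ and $\ell_h(F)=\ell_{w^{-n}h}(T^nF)$. So $\ell_h$ annihilates every vector whose orbit has a bounded subsequence. It would therefore vanish on the whole orbit of a hypercyclic vector, which is impossible.

2. Suppose that $T$ is not topologically mixing, and take $h$ and $g$ from Lemma \ref{sep}. Arc length measure on $K$ belongs to $\M$, since its potential has at most logarithmic growth near $\T$. By the Riemann--Lebesgue lemma and Lemma \ref{sep}.2, the function $u=|h|+|g|$ vanishes almost everywhere on $K$ with respect to arc length.

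Let $\sigma\in\M$ have compact support in the relative interior of $K$. The function $t\mapsto\int u(e^{it}\zeta)\,d\sigma(\zeta)$ is continuous, because rotations act continuously on $W^{1,q}(\C)$. By Fubini's theorem it vanishes for almost all small $t$, and hence for $t=0$. So $u=0$ q.e.\ on the relative interior of $K$, and by assumption q.e.\ on $K$. This contradicts Lemma \ref{sep}.

3. By part 1 we may assume that $K\setminus\T$ is polar. Since $K$ is a null set, $X(E)$ is a closed subspace of $X(K)$. It contains the Cauchy transforms of all measures $\phi\sigma$ with $\sigma\in\M$ and $\phi$ bounded, since these measures are carried by $E$. The proof of Lemma \ref{dual}.3 shows that no nonzero functional annihilates them. So $X(K)=X(E)$, and Theorem \ref{main} applies.
\end{proof}

\begin{example}\label{rigid}
\emph{For every $p\ge2$ there is a compact set $K\subset\T$ for which $T$ is hypercyclic but not topologically mixing.} Let
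\[
K=\{\zeta\in\T:|\zeta^{n_k}-1|\le n_k^{1-q}\text{ for all }k\}.
\]
If $(n_k)$ increases fast enough, $K$ has Hausdorff dimension $1/q$ (see \cite[Example 4.7]{Fal}). Since $1/q>2-q$, the set $K$ is not polar (see \cite[Section 5.1]{AH}). So $T$ is hypercyclic by Theorem \ref{top}.

For $n=n_k$ put $\eps=n^{1-q}$ and
\[
u_n(w)=(w^n-1)\,\psi(|w^n-1|/\eps),
\]
where $\psi$ is smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For large $k$ we have $|\nabla u_n|\le Cn$, and the support of $u_n$ has area at most $C\eps^2/n$. Hence $\|u_n\|_{W^{1,q}}^q\le Cn^{q-1}\eps^2=Cn^{1-q}\to0$. Let $\chi\in Y$ be equal to $1$ near $K$. Since $u_n=w^n-1$ on $K$, Lemma \ref{dual} gives
\[
\ell_\chi\circ T^{n_k}-\ell_\chi=\ell_{u_{n_k}}\to0
\]
in norm. As $\ell_\chi\ne0$, the operator $T$ is not topologically mixing.
\end{example}

\begin{thebibliography}{99}

\bibitem{AH} D. R. Adams, L. I. Hedberg, \emph{Function Spaces and Potential Theory}, Springer, Berlin, 1996.

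\bibitem{BG} F. Bayart, S. Grivaux, Frequently hypercyclic operators, Trans. Amer. Math. Soc. 358 (2006), 5083--5117.

\bibitem{BM} F. Bayart, \'E. Matheron, Mixing operators and small subsets of the circle, J. Reine Angew. Math. 715 (2016), 75--123.

\bibitem{BR} F. Bayart, I. Z. Ruzsa, Difference sets and frequently hypercyclic weighted shifts, Ergodic Theory Dynam. Systems 35 (2015), 691--709.

\bibitem{BFM} H.-P. Beise, L. Frerick, J. M\"uller, Mixing operators with prescribed unimodular eigenvalues, arXiv:2001.07389.

\bibitem{BMM} H.-P. Beise, T. Meyrath, J. M\"uller, Mixing Taylor shifts and universal Taylor series, Bull. London Math. Soc. 47 (2015), 136--142.

\bibitem{BeM} H.-P. Beise, J. M\"uller, Generic boundary behaviour of Taylor series in Hardy and Bergman spaces, Math. Z. 284 (2016), 1185--1197.

\bibitem{BGE} A. Bonilla, K.-G. Grosse-Erdmann, Upper frequent hypercyclicity and related notions, Rev. Mat. Complut. 31 (2018), 673--711.

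\bibitem{BS} J. Breuer, B. Simon, Natural boundaries and spectral theory, Adv. Math. 226 (2011), 4902--4920.

\bibitem{Car} L. Carleson, Sets of uniqueness for functions regular in the unit circle, Acta Math. 87 (1952), 325--345.

\bibitem{Fal} K. Falconer, \emph{Fractal Geometry}, 2nd ed., Wiley, Chichester, 2003.

\bibitem{Gr} S. Grivaux, A new class of frequently hypercyclic operators, Indiana Univ. Math. J. 60 (2011), 1177--1201.

\bibitem{GM} S. Grivaux, \'E. Matheron, Invariant measures for frequently hypercyclic operators, Adv. Math. 265 (2014), 371--427.

\bibitem{GMM} S. Grivaux, \'E. Matheron, Q. Menet, Linear dynamical systems on Hilbert spaces: typical properties and explicit examples, Mem. Amer. Math. Soc. 269 (2021), no. 1315.

\bibitem{Hed} L. I. Hedberg, Approximation in the mean by analytic functions, Trans. Amer. Math. Soc. 163 (1972), 157--171.

\bibitem{Menet} Q. Menet, Linear chaos and frequent hypercyclicity, Trans. Amer. Math. Soc. 369 (2017), 4977--4994.

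\bibitem{MT} J. M\"uller, M. Thelen, Dynamics of the Taylor shift on Bergman spaces, J. Operator Theory 87 (2022), 25--40. Statement numbers refer to arXiv:2001.02952.

\bibitem{Zhao} G. Zhao, Stochastic operator algebras: intrinsic cumulant geometry, arXiv:2606.29292.

\end{thebibliography}

\end{document}
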